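\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\NC}{\mathcal{N}_{\mathcal{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\title[Hereditary conjugacy separability of wreath products]{A short proof of the criterion for $\mathcal{C}$-hereditary conjugacy separability of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bishop, Ferov and Pengitore determined when a restricted wreath product $A\wr B$ is $\C$-hereditarily conjugacy separable, for an arbitrary extension-closed pseudovariety $\C$ of finite groups. We give a short, self-contained proof of their theorem by showing directly that the conjugation orbits of open normal subgroups are closed. The proof does not involve centralisers. It also does not rely on the criterion of Remeslennikov and Ferov--Pengitore for $\C$-conjugacy separability of $A\wr B$, which follows from the same argument.
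\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Two elements of a group may be conjugate in all of its finite quotients without being conjugate in the group itself. Groups in which this never happens are called \emph{conjugacy separable}. One can restrict the quotients to a class $\C$ of finite groups. In this paper $\C$ is always an \emph{extension-closed pseudovariety}, so it is closed under subgroups, quotients, finite direct products and extensions. A group $G$ is \emph{$\C$-conjugacy separable} (\emph{$\C$-CS}) if its conjugacy classes are closed in the pro-$\C$ topology. It is \emph{$\C$-hereditarily conjugacy separable} (\emph{$\C$-HCS}) if all of its open subgroups, including $G$, are $\C$-CS\@. Closed subsets are also called \emph{$\C$-separable}.

\subsection{Motivation}
For a finitely presented group, conjugacy separability yields a solution of the conjugacy problem (Mostowski~\cite{mostowski}). The property can be lost on passing to a subgroup of finite index (see Martino and Minasyan~\cite{martino-minasyan}), so its hereditary version needs a separate proof. A common strategy has two stages. One first proves that the group is $\C$-CS, and then verifies the \emph{$\C$-centraliser condition}, which compares centralisers in the group with centralisers in its finite quotients. These two properties together are equivalent to being $\C$-HCS, by Minasyan~\cite{minasyan} for the class of all finite groups and by Ferov~\cite[Theorem~4.2]{ferov} in general.

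Bishop, Ferov and Pengitore~\cite{bfp} carried out this strategy for wreath products. Our purpose is to show that, for these groups, a direct approach is much shorter.

\subsection{Statement of results}
Gruenberg~\cite{gruenberg} determined which restricted wreath products are residually finite. The corresponding result on conjugacy is due to Remeslennikov~\cite{remeslennikov} for the class of all finite groups, and to Ferov and Pengitore for general~$\C$.

\begin{theorem}[Theorem~A in~\cite{fp}]\label{thm:CS}
Let $A$ and $B$ be non-trivial $\C$-CS groups. Then $A\wr B$ is $\C$-CS if and only if either $B\in\C$, or $A$ is abelian and all cyclic subgroups of $B$ are $\C$-separable.
\end{theorem}

We reprove the main theorem of~\cite{bfp}. It is stated there under the assumption that $A$ and $B$ are $\C$-HCS\@. Both sides of the equivalence imply this assumption, so we omit it.

\begin{theorem}[Bishop, Ferov and Pengitore~\cite{bfp}]\label{thm:HCS}
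Let $\C$ be an extension-closed pseudovariety of finite groups. For non-trivial groups $A$ and $B$, the restricted wreath product $A\wr B$ is $\C$-HCS if and only if at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $B\in\C$ and $A$ is $\C$-HCS;
\item $A$ is abelian and residually-$\C$, $B$ is $\C$-HCS, and all cyclic subgroups of $B$ are $\C$-separable in $B$.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is that of~\cite{bfp}. It starts from Theorem~\ref{thm:CS}, the centraliser criterion and Meldrum's description of centralisers in wreath products. It then checks the centraliser condition separately for elements of the base, elements of $B$ and mixed elements. For infinite $B$, it further separates finite from infinite order and analyses which permutations of a support can be realised in a quotient of $B$.

We need none of these steps. We show instead that the set $w^U$ of $U$-conjugates of an element $w$ is closed, for $U$ in a base of open normal subgroups. For finite $B$, this is reduced to a power of $w$ lying in the base $M$ of the wreath product. For abelian $A$, the orbits of $V=U\cap M$ are cosets of the subgroups $(1-b)V$ with $b\in B$, and a short computation shows that these are closed. Every point in the closure of $w^U$ then turns out to lie in the closure of finitely many $V$-orbits contained in $w^U$. The only outside input is the elementary theory of pro-$\C$ topologies. Theorem~\ref{thm:CS} is obtained along the way (Remark~\ref{rem:CS}).

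Several ingredients are known, although we prove all that we use. The reformulation in terms of orbits, Lemma~\ref{lem:orbits}, is standard; see~\cite{minasyan} and Boggi and Zalesskii~\cite[Lemma~2.2]{bz}. The use of products over cosets of $\gen b$ to study conjugacy, and of supports to restrict a conjugator, goes back to Matthews~\cite{matthews}. The arguments for necessity are essentially those of~\cite{gruenberg,remeslennikov,fp}. The idea of passing to a quotient in which the order of $b$ is sufficiently divisible, used in Lemma~\ref{lem:base}, is taken from~\cite[Subsection~4.3]{bfp}. The saving comes from the two reductions described above and from the fact that Lemma~\ref{lem:base} treats all elements at once.

\section{Preliminaries}
For an element $g$ and a subgroup $H$ of a group, put $g^H=\{hgh^{-1}\mid h\in H\}$.

\subsection{Pro-\texorpdfstring{$\C$}{C} topologies on groups}
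Let $\NC(G)$ be the set of normal subgroups $U$ of $G$ with $G/U\in\C$. These subgroups form a base at $1$ for the pro-$\C$ topology, to which all topological terms refer; see~\cite[Section~3.1]{rz}. Homomorphisms are continuous, and open subgroups are closed and have finite index. The group $G$ is \emph{residually-$\C$} if $\{1\}$ is closed.

A subset of an open subgroup $H\leq G$ is closed in the pro-$\C$ topology of $H$ if and only if it is closed in $G$. Indeed, let $K\in\NC(H)$ and choose $U\in\NC(G)$ inside $H$. The normal core of $K\cap U$ in $G$ is a finite intersection of members of $\NC(U)$, so it belongs to $\NC(G)$ because $\C$ is extension-closed.

\begin{lemma}\label{lem:orbits}
Let $\mathcal U\subseteq\NC(G)$ be a base at $1$. Then $G$ is $\C$-HCS if and only if $g^U$ is closed in $G$ for all $g\in G$ and $U\in\mathcal U$.
\end{lemma}
\begin{proof}
The set $g^U$ is the conjugacy class of $g$ in the open subgroup $U\gen g$, so it is closed if $G$ is $\C$-HCS\@. Conversely, an open subgroup $H$ is a finite union of cosets $Uh_i$ of some $U\in\mathcal U$. Hence $g^H$ is the union of the finitely many closed sets $(h_igh_i^{-1})^U$.
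\end{proof}

\subsection{Wreath products}
From now on $G=A\wr B=M\rtimes B$. Here $M$ is the group of functions $f\colon B\to A$ whose support $\supp(f)=\{x\in B\mid f(x)\neq1\}$ is finite, and $(bfb^{-1})(x)=f(b^{-1}x)$. We identify $A$ with the group of functions supported on $\{1\}$.

\section{Wreath products \texorpdfstring{$A\wr B$ where $B$}{A wr B where B} is finite}
When $B\in\C$, both $M=A^B$ and the subgroups $K^B$ with $K\in\NC(A)$ belong to $\NC(G)$. The subgroups $K^B$ form a base at $1$, since any $W\in\NC(G)$ contains the normal closure $(W\cap A)^B$ of $W\cap A$. This section deals with their orbits.

\begin{proposition}\label{prop:finite}
Let $B\in\C$, $K\in\NC(A)$ and $U=K^B$. If $a^K$ is closed in $A$ for every $a\in A$, then $w^U$ is closed in $G$ for every $w\in G$.
\end{proposition}
\begin{proof}
Write $w=fb$ with $f\in M$ and $b\in B$, and let $n$ be the order of $b$. Then $w^n\in M$, and $(w^n)^U=\prod_{x\in B}(w^n(x))^K$ is closed in $M$, hence in $G$. Since $wU$ is closed and $z\mapsto z^n$ is continuous, it suffices to prove that
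\[
w^U=\{z\in wU\mid z^n\in (w^n)^U\}.
\]

The inclusion $\subseteq$ is clear. Conversely, let $z=gb\in wU$, with $g\in M$, and suppose that $z^n=tw^nt^{-1}$ for some $t\in U$. The elements $t_i=z^itw^{-i}$, for $i\in\Z$, lie in $U$ and satisfy $t_{i+n}=t_i$. We can therefore define $u\in U$ by
\[
u(b^ir)=t_i(b^ir),
\]
where $r$ runs over representatives of the right cosets of $\gen b$ in $B$. For $v\in M$, the value $(zvw^{-1})(bx)=g(bx)v(x)f(bx)^{-1}$ depends on $v$ only through $v(x)$. Consequently,
\[
(zuw^{-1})(b^{i+1}r)=(zt_iw^{-1})(b^{i+1}r)=t_{i+1}(b^{i+1}r)=u(b^{i+1}r)
\]
for all $i$ and $r$. Thus $zuw^{-1}=u$, that is, $z=uwu^{-1}$.
\end{proof}

\section{Wreath products \texorpdfstring{$A\wr B$ where $A$}{A wr B where A} is abelian}
In this section we establish the following counterpart of Proposition~\ref{prop:finite}, and then deduce Theorem~\ref{thm:HCS}.

\begin{proposition}\label{prop:abelian}
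Suppose that $A$ is abelian and residually-$\C$, and that all cyclic subgroups of $B$ are closed. Let $U\in\NC(G)$ have the form $U=VP$, where $V=U\cap M$ and $P=U\cap B$. If $b^P$ is closed in $B$ for every $b\in B$, then $w^U$ is closed in $G$ for every $w\in G$.
\end{proposition}

\subsection{Coset sums and standard quotients}
Let $A$ be any abelian group. We write $M$ additively, as a left $\Z[B]$-module, and write elements of $G$ as pairs, with $(f,b)(g,c)=(f+bg,bc)$. Conjugation is given by
\begin{equation}\label{eq:conj}
(m,c)(f,b)(m,c)^{-1}=\bigl(cf+(1-cbc^{-1})m,\ cbc^{-1}\bigr).
\end{equation}
For $f\in M$ and $b,x\in B$, define the \emph{coset sum} $\sigma_bf(x)=\sum_{y\in\gen bx}f(y)$. Adding an element of $(1-b)M$ to $f$ does not change these sums, and by such additions we can move all the values of $f$ on a coset $\gen bx$ to a single point of that coset. Hence
\begin{equation}\label{eq:sums}
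\sigma_bf=0\iff f\in(1-b)M\iff (f,b)\text{ is conjugate to }(0,b),
\end{equation}
where the second equivalence comes from~\eqref{eq:conj}.

For $L\in\NC(A)$ and $N\in\NC(B)$ there is an epimorphism
\[
G\to (A/L)\wr(B/N),\qquad (f,b)\mapsto(\bar f,bN),\qquad \bar f(xN)=\sum_{y\in xN}f(y)+L.
\]
We call it a \emph{standard quotient}, and a bar always denotes an image under it. Its target lies in $\C$ and its kernel is $\{f\in M\mid\bar f=0\}\rtimes N$. Moving values along cosets of $N$ shows that the first factor is generated by the $L$-valued functions and the elements $(1-c)m$ with $c\in N$ and $m\in M$. So the kernel is the normal closure of $L\cup N$, and it lies in a given $W\in\NC(G)$ as soon as $L\leq W\cap A$ and $N\leq W\cap B$. In particular, these kernels form a base at $1$.

We say that a statement holds in all \emph{sufficiently fine} standard quotients if there are $L_0\in\NC(A)$ and $N_0\in\NC(B)$ such that it holds whenever $L\leq L_0$ and $N\leq N_0$. Thus $z$ lies in the closure of a set $X\subseteq G$ if and only if $\bar z\in\bar X$ in all standard quotients, or equivalently in all sufficiently fine ones.

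\subsection{Preliminary statements}
In the next two lemmas, $A$, $B$, $U$ and $V$ are as in Proposition~\ref{prop:abelian}.

\begin{lemma}\label{lem:survive}
Let $f\in M$ and $b,s\in B$. If $\sigma_bf(s)\neq0$, then $\sigma_{\bar b}\bar f(\bar s)\neq0$ in all sufficiently fine standard quotients.
\end{lemma}
\begin{proof}
The coset $\gen bs$ is closed, so for small $N$ the set $\gen bsN$ misses the finite set $\supp(f)\setminus\gen bs$. Then $\sigma_{\bar b}\bar f(\bar s)=\sigma_bf(s)+L$. This is non-zero for small $L$, because $A$ is residually-$\C$.
\end{proof}

\begin{lemma}\label{lem:base}
The set $w^V$ is closed in $G$ for every $w\in G$.
\end{lemma}
\begin{proof}
Let $w=(f,b)$. By~\eqref{eq:conj}, $w^V$ is a coset of the subgroup $(1-b)V$, so we must show that this subgroup is closed. Put $e=|G:U|$ and $\nu_k=1+b+\dots+b^{k-1}$. For every $m\in M$ we have $\nu_em=(m,b)^e(0,b)^{-e}\in U\cap M=V$. Multiplying by $1-b$ gives
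\begin{equation}\label{eq:norm}
(1-b^e)M\subseteq(1-b)V.
\end{equation}

Let $d$ lie in the closure of $(1-b)V$. The trivial subgroup of $B$ is closed, so $M$ is closed and $d\in M$. In every standard quotient we have $\bar d\in(1-\bar b)\bar V$, and hence $\sigma_{\bar b}\bar d=0$. By Lemma~\ref{lem:survive} and~\eqref{eq:sums}, $d=(1-b)m$ for some $m\in M$.

The subgroup $\gen{b^e}$ is closed in $B$ and has finite index in $\gen b$, so $\gen b\setminus\gen{b^e}$ is a closed set not containing $1$. We may therefore fix a standard quotient whose kernel lies in $U$ and for which $N\cap\gen b\leq\gen{b^e}$. Let $n$ be the order of $\bar b$. Then $b^n$ is a power of $b^e$, so $(1-b^n)M\subseteq(1-b^e)M$.

Choose $v\in V$ with $\bar d=(1-\bar b)\bar v$. The function $\bar m-\bar v$ is fixed by $\bar b$, so it is the sum of the $n$ translates under $\gen{\bar b}$ of its restriction to a right transversal of $\gen{\bar b}$. Lifting this restriction to $m_0\in M$, we obtain $m=v+\nu_nm_0+v'$ with $\bar v'=0$, so that $v'\in V$. By~\eqref{eq:norm},
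\[
d=(1-b)(v+v')+(1-b^n)m_0\in(1-b)V.\qedhere
\]
\end{proof}

\subsection{Main statements}

\begin{proof}[Proof of Proposition~\ref{prop:abelian}]
Let $w=(f,b)$. As $U$ is normal, replacing $w$ by a conjugate replaces $w^U$ by a conjugate set. By~\eqref{eq:sums} we may thus assume that either $f=0$, or $\sigma_bf(s)\neq0$ for some $s\in B$, which we fix.

Let $z$ lie in the closure of $w^U$. Its image in $B$ lies in the closure of $b^P$, hence in $b^P$. After conjugating $z$ by an element of $P\leq U$, we may assume that $z=(g,b)$ for some $g\in M$. Put $H=U\gen w$, so that $w^H=w^U$. Define a finite subset of $B$ by $F=\{1\}$ if $f=0$, and $F=\supp(g)s^{-1}$ otherwise.

\smallskip
\noindent\textbf{Claim.} In every sufficiently fine standard quotient, $\bar z=\bar h\bar w\bar h^{-1}$ for some $h\in H\cap MF$.

\smallskip
\noindent\textbf{Proof of Claim.} Take the quotient so fine that $N\leq P$ and, if $f\neq0$, that $\sigma_{\bar b}\bar f(\bar s)\neq0$ (Lemma~\ref{lem:survive}). There is $u=(m,c)\in U$ with $\bar z=\bar u\bar w\bar u^{-1}$, and $m\in V$ because $U=VP$. By~\eqref{eq:conj}, $\bar c$ commutes with $\bar b$ and
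\[
\bar g=\bar c\bar f+(1-\bar b)\bar m.
\]
If $f=0$, then $h=(m,1)$ is as required. Otherwise, sum this equation over the coset $\gen{\bar b}\bar c\bar s=\bar c\gen{\bar b}\bar s$ to get $\sigma_{\bar b}\bar g(\bar c\bar s)=\sigma_{\bar b}\bar f(\bar s)\neq0$. This coset must then contain the image of some $t\in\supp(g)$, so $ts^{-1}=cb^ky$ with $k\in\Z$ and $y\in N$. The element $h=uw^ky\in H$ projects to $ts^{-1}\in F$, and $\bar h\bar w\bar h^{-1}=\bar u\bar w\bar u^{-1}=\bar z$ because $\bar y=1$. This proves the claim.

\smallskip
Since $F$ and $|M:V|$ are finite, $H\cap MF$ is a finite union of cosets $Vh_1,\dots,Vh_r$. By the claim, $z$ lies in the closure of
\[
(h_1wh_1^{-1})^V\cup\dots\cup(h_rwh_r^{-1})^V.
\]
This set is closed by Lemma~\ref{lem:base}, and it is contained in $w^H=w^U$. Hence $z\in w^U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HCS}]
We use Lemma~\ref{lem:orbits} throughout. If (i) holds, then Proposition~\ref{prop:finite} applies to every $K^B$ with $K\in\NC(A)$. If (ii) holds, then Proposition~\ref{prop:abelian} applies to the kernel of every standard quotient. In both cases these subgroups form a base at $1$, so $G$ is $\C$-HCS.

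Conversely, let $G$ be $\C$-HCS\@. The conjugacy class $\{1\}$ is closed, so $G$, $A$ and $B$ are residually-$\C$. If $B$ is finite, it follows that $B\in\C$. In that case $a^K=a^{K^B}$ is closed for all $a\in A$ and $K\in\NC(A)$, so (i) holds.

Now suppose that $B$ is infinite. For $b\in B$ and $P\in\NC(B)$, the set $b^P=B\cap b^{MP}$ is closed in $B$, so $B$ is $\C$-HCS\@. Each $W\in\NC(G)$ contains some $c\in B\setminus\{1\}$. The subgroups $A$ and $cAc^{-1}$ commute elementwise and have the same image in $G/W$, so $[A,A]\leq W$. As $G$ is residually-$\C$, the group $A$ is abelian. Finally, fix $b\in B$ and a non-zero $a\in A\leq M$, and consider the continuous map
\[
B\to G,\qquad x\mapsto axa^{-1}x^{-1}b=\bigl((1-x)a,\,b\bigr).
\]
We have $\sigma_b((1-x)a)=0$ exactly when $x\in\gen b$. By~\eqref{eq:sums}, $\gen b$ is the preimage of the closed set $b^G$, and is therefore closed. Thus (ii) holds.
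\end{proof}

\begin{remark}\label{rem:CS}
The same argument proves Theorem~\ref{thm:CS}. For sufficiency, take $U=G$ in Proposition~\ref{prop:abelian}, or take $K=A$ in Proposition~\ref{prop:finite} and note that a conjugacy class is then a finite union of $M$-orbits. For necessity, the proof above used only the closedness of conjugacy classes of $G$ to show that either $B\in\C$, or $A$ is abelian and the cyclic subgroups of $B$ are closed.
\end{remark}

\end{document}
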